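\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}

\title{Asymptotic expansions of the noncentral $t$-distribution\\ without contour integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gil, Segura and Temme used contour integrals to expand the noncentral $t$-distribution in terms of the complementary error function (many degrees of freedom) and of incomplete gamma functions (large noncentrality). We prove both expansions by real calculus. The derivative with respect to the noncentrality parameter is a Laplace integral without a pole, which we expand and then integrate. The coefficients are the same as theirs, and the proof also gives remainder estimates. For the error function expansion of the distribution function these are uniform in the argument and in the noncentrality parameter.
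\end{abstract}

\section{Introduction}\label{sec:intro}

Power calculations for $t$-tests and tolerance limits for normal samples lead to the noncentral $t$-distribution; see the survey \cite{Owen}. Its asymptotic behaviour was studied by Gil, Segura and Temme \cite{GST}, whose notation we keep. For $x>0$, $\delta\in\RR$ and real $n>0$, the distribution function is
\begin{equation}\label{eq:def}
F_n(x;\delta)=\tfrac12\erfc\bigl(\delta/\sqrt2\bigr)
+\tfrac12e^{-\frac12\delta^2}\sum_{j=0}^\infty
\frac{(\delta/\sqrt2)^j}{\Gamma(\frac12j+1)}\,I_y\bigl(\tfrac12j+\tfrac12,\tfrac12n\bigr),
\quad y=\frac{x^2}{n+x^2}.
\end{equation}
Here $\erfc w=\frac{2}{\sqrt\pi}\int_w^\infty e^{-t^2}dt$, and $I_y(p,q)$ is the distribution function of the beta law. The part of the second term that comes from even $j$ is called $P_n(x;\delta)$. It is even in $\delta$, the part from odd $j$ is odd, and so
\begin{equation}\label{eq:PR}
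2P_n(x;\delta)=F_n(x;\delta)-R_n(x;\delta),\qquad R_n(x;\delta)=1-F_n(x;-\delta).
\end{equation}

We regard Theorem~6.2 of \cite{GST} as the main result of that paper. It expands $P_n$, and with it $F_n$, for large $n$ in a form that remains valid through the transition at $\delta=x$. The derivation there sums a contour integral of $I_y$ to obtain a loop integral, maps the loop to a line through a saddle point, and removes a pole that may meet the saddle point. The function $R_n$ needs a second contour integral and a second saddle point analysis. The expansion for large $\delta$ in incomplete gamma functions \cite[Theorem~5.2]{GST} rests on a further loop integral. Remainders are not estimated for either expansion.

All of this can be avoided by working with $\partial F_n/\partial\delta$. For large $n$ we apply Laplace's method to this derivative and then integrate by parts. The coefficients have no singularity at the transition because the total probability is~1. This regularity in turn determines them, so that no calculation of higher terms is needed to identify them with those of \cite{GST}. For large $\delta$ the binomial series is enough.

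\begin{remark}\label{rem:credit}
The expansions and their coefficients are due to \cite{GST}, which builds on the treatment of the noncentral beta distribution in \cite{GSTbeta}. The integration by parts, with the use of the total mass, is Temme's method for distribution functions \cite{T82}. A recursion of the type \eqref{eq:rec}, and a splitting of the type \eqref{eq:split} into two terms whose poles cancel, are familiar from the incomplete gamma functions \cite{T79}. In statistics, Laplace's method followed by a tail integration is a known way to obtain leading approximations \cite{DM}, and saddlepoint approximations of the noncentral $t$-distribution are given in \cite{BP}. Our contribution is to obtain the complete expansions of \cite{GST} in this way, with uniform remainders. We know of no earlier real-variable proof of them.
\end{remark}

Section~\ref{sec:real} contains the one integral that we need. Section~\ref{sec:delta} treats large $\delta$ and proves Theorems~5.1 and~5.2 of \cite{GST}. Section~\ref{sec:n}, which does not use Section~\ref{sec:delta}, treats large $n$; the main theorem of \cite{GST} is Theorem~\ref{thm:main} below. We do not rederive the contour integrals of \cite{GST}, or its Theorem~6.1 for bounded $x$ and $\delta$, whose proof is already real. No result of \cite{GST} is used.

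\section{A real integral representation}\label{sec:real}

The following lemma is classical (compare \cite{Owen}). We derive it from \eqref{eq:def}.

\begin{lemma}\label{lem:dens}
As $\delta$ runs from $-\infty$ to $\infty$, $F_n(x;\delta)$ decreases from $1$ to $0$, and
\begin{equation}\label{eq:dens}
-\frac{\partial F_n}{\partial\delta}=\frac{2A_n}{\sqrt{2\pi}}\int_0^\infty
e^{-\frac12(\delta-xt)^2-\frac12nt^2}\,t^{n-1}\,dt,\qquad A_n=\frac{(n/2)^{n/2}}{\Gamma(n/2)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be standard normal. Let $S>0$ be independent of $Z$ with density $2A_ne^{-nt^2/2}t^{n-1}$, so that $nS^2$ has the law $\chi^2_n$. Expanding $e^{\delta r}$ in the density of $Z+\delta$ gives
\[
\Pr(0<Z+\delta\le xS)=\frac{e^{-\frac12\delta^2}}{\sqrt{2\pi}}\sum_{j=0}^\infty\frac{\delta^j}{j!}
\int_0^\infty r^je^{-\frac12r^2}\Pr(r\le xS)\,dr .
\]
The integral is $2^{(j-1)/2}\Gamma(\frac12j+\frac12)\Pr(V\le x^2S^2)$, where $V$ is an independent $\chi^2_{j+1}$ variable. As $V/(V+nS^2)$ has a beta law, this probability is $I_y(\frac12j+\frac12,\frac12n)$. By the duplication formula we have obtained the second term in \eqref{eq:def}. The first term is $\Pr(Z+\delta\le0)$. Hence $F_n(x;\delta)=\Pr(xS-Z\ge\delta)$, and \eqref{eq:dens} is the density of $xS-Z$.
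\end{proof}

\section{Asymptotic expansions for large $\delta$}\label{sec:delta}

In this section $\delta>0$, $n$ lies in a compact subset of $(0,\infty)$, and
\begin{equation}
a=\tfrac12n,\qquad \zeta=\tfrac12y\delta^2,\qquad \nu=\frac{n}{x^2}=\frac{1-y}{y}.
\end{equation}
For real $b$ we write $\Gamma(b,w)=\int_w^\infty t^{b-1}e^{-t}dt$, $Q(b,w)=\Gamma(b,w)/\Gamma(b)$ and $P(b,w)=1-Q(b,w)$.

\begin{theorem}\label{thm:gamma}
For each $N\ge1$, uniformly for $\zeta\ge1$ and $0<y<1$,
\begin{equation}\label{eq:Q}
F_n(x;\delta)=y^{a-\frac12}\left(\sum_{k=0}^{N-1}\binom{a-\frac12}{k}\nu^kQ(a-k,\nu\zeta)
+\bigO\bigl(\nu^N\Gamma(a-N,\nu\zeta)\bigr)\right).
\end{equation}
If in addition $y\ge\varepsilon>0$, then
\begin{equation}\label{eq:P}
F_n(x;\delta)=1-y^{a-\frac12}\sum_{k=0}^{N-1}\binom{a-\frac12}{k}\nu^kP(a-k,\nu\zeta)
+\bigO\bigl(\nu^N+\nu^N\Gamma(a-N,\nu\zeta)\bigr).
\end{equation}
\end{theorem}

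Since $\nu^N\Gamma(a-N,\nu\zeta)\le\zeta^{-N}\Gamma(a,\nu\zeta)$, the relative error in \eqref{eq:Q} is $\bigO(\zeta^{-N})$ as $\zeta\to\infty$. The form \eqref{eq:P} also needs $\nu$ to be small, as observed in \cite[Remark~5.3]{GST}.

\begin{proof}
Let $\lambda=\sqrt{2\zeta}$, and substitute $t=(\lambda+r)/\sqrt{n+x^2}$ in \eqref{eq:dens}. Then $(\delta-xt)^2+nt^2=(1-y)\delta^2+r^2$. In the variable $w=\nu\zeta=\frac12(1-y)\delta^2$, with $x$ and $n$ fixed, we find
\begin{equation}\label{eq:dw}
-\frac{\partial F_n}{\partial w}=y^{a-\frac12}\,\frac{w^{a-1}e^{-w}}{\Gamma(a)}\,M,\qquad
M=\frac1{\sqrt{2\pi}}\int_{-\lambda}^\infty\Bigl(1+\frac r\lambda\Bigr)^{n-1}e^{-\frac12r^2}dr .
\end{equation}
For $|r|\le\frac12\lambda$ we use the binomial series, with remainder $\bigO((r/\lambda)^{2N})$. The range $|r|>\frac12\lambda$ contributes $\bigO(e^{-\lambda^2/16})$ to $M$ and to each Gaussian moment. Therefore
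\[
M=\sum_{k=0}^{N-1}\binom{n-1}{2k}\frac{(2k-1)!!}{\lambda^{2k}}+\bigO(\lambda^{-2N})
=\sum_{k=0}^{N-1}\binom{a-\frac12}{k}\frac{\Gamma(a)}{\Gamma(a-k)}\frac{\nu^k}{w^k}+\bigO\Bigl(\frac{\nu^N}{w^N}\Bigr).
\]
Integrating \eqref{eq:dw} from $\nu\zeta$ to $\infty$ gives \eqref{eq:Q}. For \eqref{eq:P}, put $Q=1-P$ and use $\sum_{k<N}\binom{a-1/2}{k}\nu^k=(1+\nu)^{a-\frac12}+\bigO(\nu^N)$, where $1+\nu=1/y$.
\end{proof}

\begin{corollary}
Let $C_m$ be the coefficient of $t^m$ in $(1+t)^{a-\frac12}/(1-y-yt)$. Then, uniformly for $\varepsilon\le y\le1-\varepsilon$,
\begin{equation}
F_n(x;\delta)\sim e^{-\frac12(1-y)\delta^2}\sqrt y\,(1-y)^a\zeta^{a-1}\sum_{m=0}^\infty\frac{C_m}{\Gamma(a-m)\,\zeta^m},\qquad\zeta\to\infty.
\end{equation}
\end{corollary}

\begin{proof}
Insert $Q(b,w)\sim e^{-w}\sum_{j\ge0}w^{b-1-j}/\Gamma(b-j)$, $w\to\infty$, in \eqref{eq:Q}. Collect powers of $\zeta$, using $(1-y)C_m=\sum_{k\le m}\binom{a-1/2}{k}\nu^{k-m}$.
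\end{proof}

\section{Asymptotic expansions for large $n$}\label{sec:n}

Let $n\ge2$, $x=\xi\sqrt n$ and $\delta=\sigma\sqrt n$, so that $y=\xi^2/(1+\xi^2)$. In this section the constants in the $\bigO$-terms depend only on the number of terms taken, and derivatives are taken with $y$ and $n$ fixed.

\subsection{An expansion for all $x>0$ and all real $\delta$}

The exponent in \eqref{eq:dens} is governed by the convex function
\[
\psi(t)=(\sigma-\xi t)^2+t^2-1-\ln t^2,\qquad t>0.
\]
We use its minimum point $u$ as a parameter instead of $\sigma$, and call its minimum value $\eta^2$:
\begin{equation}\label{eq:u}
\sigma=\xi u+\frac{u-1/u}{\xi},\qquad
\eta^2=\frac{(u-1/u)^2}{\xi^2}+u^2-1-\ln u^2,\qquad\sign\eta=\sign(u-1).
\end{equation}
As $u$ increases from $0$ to $\infty$, both $\sigma$ and $\eta$ increase from $-\infty$ to $\infty$. The transition $\delta=x$ is at $u=1$. Define $\kappa,\beta\in(0,1)$ and $b_0$ by
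\begin{equation}\label{eq:kb}
\kappa^2=\frac{1-y}{1-y+u^2},\qquad
\beta=\xi u\kappa=\frac{u\sqrt y}{\sqrt{1-y+u^2}},\qquad b_0=\frac{\sqrt2\,\beta}{u^2-1}.
\end{equation}
Differentiation of \eqref{eq:u} gives $\kappa\,d\sigma=du/(\beta u)$ and $\eta\,d\eta=(u^2-1)\,du/(\beta^2u)$. Thus
\begin{equation}\label{eq:D}
\sqrt2\,\kappa\,d\sigma=\eta b_0\,d\eta,\qquad
D:=\frac1\eta\frac{\partial}{\partial\eta}=\frac{\beta^2}{u^2-1}\,u\frac{\partial}{\partial u}.
\end{equation}

We call a function \emph{smooth} if it is a $C^\infty$ function of $(u,\sqrt y)\in(0,\infty)\times[0,1]$. Clearly $\kappa^2$ and $\beta$ are smooth. So is $(u-1)/\eta$, because
\[
y\eta^2=(1-y)(u-1/u)^2+y(u^2-1-\ln u^2)
\]
is $(u-1)^2$ times a positive smooth function. For fixed $y\in(0,1)$, this also shows that $u\mapsto\eta$ is a diffeomorphism.

\begin{lemma}\label{lem:lap}
There are polynomials $p_0=1,p_1,p_2,\dots$ such that, for each $N\ge1$,
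\begin{equation}\label{eq:lap}
-\frac{\partial F_n}{\partial\eta}=\sqrt{\frac n{2\pi}}\,e^{-\frac12n\eta^2}\,\eta b_0
\left(\sum_{k=0}^{N-1}\frac{p_k(\kappa^2)}{n^k}+\bigO(n^{-N})\right).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $t=u(1+\kappa q)$ in \eqref{eq:dens}. Then $\psi(t)=\eta^2+2h(q)$ with
\[
h(q)=\tfrac12(1-\kappa^2)q^2+\kappa q-\ln(1+\kappa q),
\]
since both sides have the same second derivative and the same minimum at $q=0$. By \eqref{eq:D}, the factor that multiplies $\eta b_0$ in parentheses in \eqref{eq:lap} is exactly
\begin{equation}\label{eq:J}
2A_ne^{-\frac12n}\sqrt{\frac\pi n}\;\cdot\;
\sqrt{\frac n{2\pi}}\int_{-1/\kappa}^\infty\frac{e^{-nh(q)}}{1+\kappa q}\,dq .
\end{equation}
By Stirling's series, the first factor has an expansion $1-\frac1{6n}+\cdots$ in powers of $1/n$.

To the second we apply Laplace's method, checking uniformity in $\kappa$. We have $h''\ge(1+|q|)^{-2}$, so $h\ge|q|-\ln(1+|q|)$. Also $e^{-h}/(1+\kappa q)\le e^{-\kappa q}\le e$. Hence the range $|q|\ge n^{-2/5}$ contributes $\bigO(\exp(-cn^{1/5}))$, with an absolute constant $c>0$. On the remaining range put $q=r/\sqrt n$ and $\tau=\kappa r/\sqrt n$. The integrand becomes
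\begin{equation}\label{eq:tay}
e^{-\frac12r^2}\,\frac{\exp\bigl(\kappa^2r^2(\frac13\tau-\frac14\tau^2+\frac15\tau^3-\cdots)\bigr)}{1+\tau},
\end{equation}
where $r^2\tau$ is bounded. Expand the fraction in powers of $\tau$ up to $\tau^{2N-1}$. The remainder is $\bigO(n^{-N}(1+r^2)^{3N})$, and the coefficient of $n^{-j/2}$ is a polynomial in $\kappa r$ with the parity of $j$. We integrate these terms over $\RR$, again with an exponentially small error. The odd $j$ drop out, and the even $j$ give polynomials in $\kappa^2$.
\end{proof}

\begin{theorem}\label{thm:F}
Define
\begin{equation}\label{eq:rec}
c_0=b_0-\frac1\eta,\qquad c_k=b_0\,p_k(\kappa^2)+Dc_{k-1},\quad k\ge1.
\end{equation}
Each $c_k$ is smooth and bounded. For each $N\ge0$, uniformly for $x>0$ and $\delta\in\RR$,
\begin{equation}\label{eq:F}
F_n(x;\delta)=\tfrac12\erfc\bigl(\eta\sqrt{n/2}\bigr)
+\frac{e^{-\frac12n\eta^2}}{\sqrt{2\pi n}}\left(\sum_{k=0}^{N-1}\frac{c_k}{n^k}+\bigO(n^{-N})\right).
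\end{equation}
\end{theorem}

\begin{proof}
\emph{Away from the transition.} By \eqref{eq:rec},
\begin{equation}\label{eq:split}
c_k=b_k-\frac{(-1)^k(2k-1)!!}{\eta^{2k+1}},\qquad\text{where }\ b_k=b_0\,p_k(\kappa^2)+Db_{k-1}\ \ (k\ge1).
\end{equation}
Put $X=1/(u^2-1)$. The operator $u\,\partial/\partial u$ sends $\beta$, $\kappa^2$ and $X$ to $\beta\kappa^2$, $-2\kappa^2(1-\kappa^2)$ and $-2X(1+X)$. So $b_k$ is a polynomial in $\beta$, $\kappa^2$ and $X$. As $\eta^2\ge u^2-1-\ln u^2$, each $c_k$ is bounded for $|u-1|\ge\frac12$.

\emph{At the transition.} Let $k\ge0$, and suppose that the $c_j$ with $j<k$ are smooth. Then $(u-1)c_k$ is smooth by \eqref{eq:rec}. The function
\[
E_k=F_n(x;\delta)-\tfrac12\erfc\bigl(\eta\sqrt{n/2}\bigr)-\frac{e^{-\frac12n\eta^2}}{\sqrt{2\pi n}}\sum_{j<k}\frac{c_j}{n^j}
\]
tends to $0$ as $\eta\to\pm\infty$. We differentiate it and use \eqref{eq:lap} with $N=k+1$. The terms of lower order cancel by \eqref{eq:rec}, leaving
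\begin{equation}\label{eq:key}
-n^k\frac{\partial E_k}{\partial\eta}=\sqrt{\frac n{2\pi}}\,e^{-\frac12n\eta^2}
\left(\eta c_k+\bigO\Bigl(\frac{|1+\eta c_0|}{n}\Bigr)\right).
\end{equation}
Fix $y\in(0,1)$ and integrate over $\eta\in\RR$. The left side gives $0$. The functions $\eta c_k$ and $\eta c_0$ are continuous and grow at most linearly, so the integral of the right side tends, as $n\to\infty$, to the value of $\eta c_k$ at $\eta=0$. This value is therefore $0$. Hence the smooth function $(u-1)c_k$ vanishes on $u=1$, by continuity also for $y=0$ and $y=1$. It follows that $c_k$ is smooth. By induction all $c_k$ are smooth, and by compactness they are bounded for $|u-1|\le\frac12$ as well.

\emph{The remainder.} We now know that the large parenthesis in \eqref{eq:key} is $\bigO(|\eta|+1/n)$, uniformly in $y$. Take $k=N$, and integrate from $\eta$ to $+\infty$ if $\eta\ge0$ and to $-\infty$ otherwise. This gives
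\[
n^NE_N=\bigO\left(\sqrt n\int_{|\eta|}^\infty e^{-\frac12ns^2}\Bigl(s+\frac1n\Bigr)ds\right)
=\bigO\left(\frac{e^{-\frac12n\eta^2}}{\sqrt n}\right).\qedhere
\]
\end{proof}

\subsection{The expansion of $P_n(x;\delta)$}

It remains to state the result in the variables of \cite{GST}. Since $P_n$ is even in $\delta$, we take $\delta>0$. Let
\begin{equation}
z=y\sigma^2,\qquad\rho=\frac1y,\qquad\phi(t)=zt+\ln\frac{t}{t-1},\qquad t_0=\frac{z+\sqrt{z(z+4)}}{2z}.
\end{equation}
On $t>1$ the function $\phi$ is convex, with its minimum at $t_0$, and $z=1/(t_0(t_0-1))$. Define the real function $t(s)$ by $\phi(t)-\phi(t_0)=s^2$ and $\sign s=\sign(t-t_0)$.

\begin{theorem}\label{thm:main}
The number $\eta$ in \eqref{eq:u} satisfies $\eta^2=\phi(\rho)-\phi(t_0)$ and $\sign\eta=\sign(\rho-t_0)$. For each $N\ge0$, uniformly for $0<y<1$ and $z>0$,
\begin{equation}\label{eq:main}
P_n(x;\delta)=\tfrac14\erfc\bigl(\eta\sqrt{n/2}\bigr)
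+\tfrac12\frac{e^{-\frac12n\eta^2}}{\sqrt{2\pi n}}
\left(\sum_{k=0}^{N-1}\frac{c_k}{n^k}+\bigO\bigl(n^{-N}+\sqrt n\,e^{-n\sqrt z}\bigr)\right).
\end{equation}
The coefficients are $c_k=(-1)^k(2k-1)!!\,g_{2k}$, where $g_j$ is the coefficient of $s^j$ in
\begin{equation}\label{eq:g}
g(s)=\sqrt{\frac{\rho}{t(s)}}\;\frac{t'(s)}{\rho-t(s)}-\frac1{\eta-s}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~6.2]{GST}. The remainder is $\bigO(n^{-N})$ whenever $z$ is bounded away from $0$, with no upper bound on $x$ or $\delta$.

\begin{proof}
Let $v=u/\sqrt{1-y}$. For every real $\sigma$, \eqref{eq:u} and $\eta^2=\psi(u)$ can be written as
\begin{equation}\label{eq:v}
\sigma\sqrt y=v-1/v,\qquad \eta^2=\sigma^2-\ln(1-y)-(v^2-1+\ln v^2).
\end{equation}
For $\sigma>0$ this gives $v>1$, $t_0=v^2/(v^2-1)$, $\eta^2=\phi(\rho)-\phi(t_0)$ and $u^2-1=y(\rho-t_0)/(t_0-1)$. This proves the first statement.

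Changing $\sigma$ into $-\sigma$ changes $v$ into $1/v$. It makes $\eta$ negative and increases $\eta^2$ by $v^2-v^{-2}+4\ln v\ge2\sqrt z$. So \eqref{eq:F} with $N=0$, together with $\erfc w\le e^{-w^2}$ for $w\ge0$, gives
\[
R_n(x;\delta)=1-F_n(x;-\delta)=\bigO\bigl(e^{-\frac12n\eta^2-n\sqrt z}\bigr).
\]
Now \eqref{eq:main} follows from \eqref{eq:PR} and \eqref{eq:F}.

To identify the coefficients, take $\rho$ and $t_0$ as independent variables. Then $\kappa^2=(t_0-1)/(2t_0-1)$ and $\beta^2=(1-\kappa^2)/\rho$, so that
\begin{equation}\label{eq:b0}
b_0=\sqrt{\frac\rho{t_0}}\,\frac{t_1}{\rho-t_0},\qquad
D=-\frac{t_1^2}{\rho-t_0}\frac{\partial}{\partial t_0},\qquad
t_1=\frac{\sqrt2\,t_0(t_0-1)}{\sqrt{2t_0-1}}.
\end{equation}
By \eqref{eq:split}, $b_k/\sqrt\rho$ is therefore a polynomial in $1/(\rho-t_0)$ without constant term, with coefficients that depend only on $t_0$. The Taylor coefficients of the first term in \eqref{eq:g}, divided by $\sqrt\rho$, are of the same form, because $t(s)$ does not depend on $\rho$. The powers of $\eta$ cancel in
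\[
\Delta=\bigl(c_k-(-1)^k(2k-1)!!\,g_{2k}\bigr)/\sqrt\rho ,
\]
so $\Delta$ is such a polynomial too.

Fix $t_0$ and let $\rho\to t_0$. By Theorem~\ref{thm:F}, $c_k$ stays bounded. So does $g_{2k}$: since $\rho=t(\eta)$, the product $(\eta-s)g(s)$ is a $C^\infty$ function of $(s,\eta)$ that vanishes for $s=\eta$, and hence $g$ is $C^\infty$ in $(s,\eta)$. A polynomial in $1/(\rho-t_0)$ that has no constant term and is bounded as $\rho\to t_0$ is zero. Thus $\Delta=0$, and the case $\rho=t_0$ follows by continuity.
\end{proof}

\section{Appendix}

We record the first two coefficients. The terms of order $1/n$ in \eqref{eq:J} and \eqref{eq:tay} give
\[
p_1(\kappa^2)=-\tfrac16+\kappa^2-\tfrac74\kappa^4+\tfrac56\kappa^6,
\]
and $Db_0=b_0\beta^2X(\kappa^2-2-2X)$. With $b_0$ as in \eqref{eq:b0}, we obtain $c_0=b_0-1/\eta$ and
\begin{equation}
c_1=\frac1{\eta^3}+b_0\left(\frac{3t_0^2-6t_0+1}{12(2t_0-1)^3}
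-\frac{t_0(t_0-1)(3t_0-1)}{(2t_0-1)^2(\rho-t_0)}
-\frac{2\rho\,t_0(t_0-1)^2}{(2t_0-1)(\rho-t_0)^2}\right).
\end{equation}
Over a common denominator these are the expressions for $g_0$ and $-g_2$ in \cite[(6.31)]{GST}. Numerical tests of the expansions can be found in that paper.

\end{document}
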